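\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{{\bf K}}
\newcommand{\G}{{\bf G}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\x}{{\bf x}}
\newcommand{\z}{{\bf z}}

\begin{document}
\setlength{\baselineskip}{16pt}
\title[Sequences of decomposable form inequalities]{A Short Proof of the
Gy\H ory--Ru Theorem on Sequences of Decomposable Form Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A form $F\in{\bf Z}[X_0,\dots,X_m]$ of degree $q$ is called decomposable
when it is a product of linear forms with algebraic coefficients. If any
$m+1$ of these factors are linearly independent, $q>2m$ and $\nu<q-2m$, then
\begin{equation}
0<|F(\x)|<\bigl(\max_i|x_i|\bigr)^{\nu}
\end{equation}
holds for only finitely many $\x\in{\bf Z}^{m+1}$. The case $m=1$ is a
consequence of Roth's theorem. W.M. Schmidt [Sch 1] proved the assertion for
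all $m$, provided that $F$ has no rational factor of degree at most $m$, and
H.P. Schlickewei [Schl 1] carried his result over to the $S$-integers of
$\Q$. K. Gy\H ory and M. Ru [GyR] removed the proviso. Their main theorem
(Theorem 2 below) holds over any number field, and it lets the form vary with
the solution as long as its height grows slowly. For nonlinear factors, with
a constant quadratic in $m$ in place of $2m$, see S.D. Quang [Q].

\bigskip
The deduction in [GyR] is short because it starts from the degenerate case of
the subspace theorem with moving targets of Ru and P. Vojta
[RV, Theorem 3.1], which already contains the constant $2m$. That result has
two ingredients besides the subspace theorem. One is a reduction to fixed
targets by a device of N. Steinmetz [St]. The other is the system of weights
of E.I. Nochka [N], used for fixed targets by Ru and P.M. Wong [RWo] and
later simplified by Vojta [V]. The simplest substitute for these weights that
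we know of is due to Ru and Z. Wang [RWa, Lemmas 4.3 and 4.4], who work with
fixed targets. They choose an extremal slope, form a monotone supermodular
function on the subsets of an extremal set, and take its increments along a
chain as coefficients for the hyperplanes. They then verify an inequality for
these coefficients in two cases.

\bigskip
In this note Theorem 2 is proved directly from the classical subspace
theorem, and no coefficients for the hyperplanes are constructed. We record
instead which sets of linear factors are small together, and give each such
set its natural mass. Every set has at most $m$ elements. A single exchange,
which replaces two sets by their union and their intersection, shows that the
total mass can be brought down to at most $2$ (the Lemma of Section 3). This
accounts for the constant $2m$. The moving targets are handled in two short
steps over one field of sequences, which takes the place of the coherent
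index sets of [RV]. The same Lemma gives Nochka's sharper constant
(cf.\ Theorem 3).

\bigskip
The theorems are not new, and several tools are borrowed. Step 4 of the proof
is Steinmetz's device, as in [RV]. Integrals of the rank over level sets are
used in [RWa], and the distinction between spanning and non-spanning unions
occurs there and in the construction of Nochka's weights. The exchange is the
``uncrossing'' technique of combinatorial optimization (cf.\ [EG]).
Nonstandard number fields were applied to diophantine equations by
A. Robinson and P. Roquette [RR]. What appears to be new is the bound $2$ for
the mass obtained by uncrossing, and its use in place of the weights.

\section{Notation and statement of the main results}
Our notation is that of [GyR]. For a place $v$ of a number field $\K$, put
$\|\cdot\|_v=|\cdot|_v^{[\K_v:\Q_v]}$, where $|\cdot|_v$ extends the usual
real or $p$-adic absolute value of $\Q$. The product formula holds in this
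normalization. Fix a finite set $S$ of places which includes the archimedean
ones, and write $O_S$ and $O_S^*$ for the $S$-integers and the $S$-units. For
$\alpha\in\K$ and a non-zero vector $\x$ over $\K$, set
$\|\x\|_v=\max_i\|x_i\|_v$ and
\[
N_S(\alpha)=\prod_{v\in S}\|\alpha\|_v,\qquad
H_S(\x)=\prod_{v\in S}\|\x\|_v,\qquad
H(\x)=\prod_{v}\|\x\|_v .
\]
The absolute logarithmic height is $h(\x)=[\K:\Q]^{-1}\log H(\x)$. We put
$h(\alpha)=h((1,\alpha))$, and the height of a polynomial is that of its
vector of coefficients. If $\x$ has coordinates in $O_S$, then
$H(\x)\le H_S(\x)$. If $0\ne\alpha\in O_S$, then $N_S(\alpha)$ is the index
of $\alpha O_S$ in $O_S$.

\bigskip
Two vectors are {\sl $O_S^*$-proportional} if one is an $S$-unit times the
other. A family of linear forms in $m+1$ variables is in {\sl general
position} if every $m+1$ of its members are linearly independent. Throughout,
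$q$ and $m$ are positive integers, $c>0$ and $\nu$ are real numbers, and
${\bf X}=(X_0,\dots,X_m)$.

\bigskip
\noindent{\bf Theorem 1} [GyR].
{\sl Let $q>2m$ and $\nu<q-2m$, and let $F\in O_S[{\bf X}]$ be a product of
$q$ linear forms over $\bar{\Q}$ in general position. Up to
$O_S^*$-proportionality, only finitely many $\x\in O_S^{m+1}$ satisfy
\begin{equation}
0<N_S(F(\x))\le cH_S(\x)^{\nu}.
\end{equation}}

This is the case $F_n=F$ of the main theorem.

\bigskip
\noindent{\bf Theorem 2} [GyR].
{\sl Let $q>2m$ and $\nu<q-2m$, and let $\G$ be a finite extension of $\K$.
For each $n\ge1$, let $F_n\in O_S[{\bf X}]$ be a product of $q$ linear forms
over $\G$ in general position. Then no infinite sequence of pairwise
$O_S^*$-nonproportional points $\x_n\in O_S^{m+1}$ satisfies both
\begin{equation}
0<N_S(F_n(\x_n))\le cH_S(\x_n)^{\nu}\quad\text{for all }n
\end{equation}
and
\begin{equation}
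h(F_n)=o(h(\x_n))\quad\text{if }h(\x_n)\to\infty\text{ as }n\to\infty .
\end{equation}}

\noindent{\bf Remark.}
The results of [GyR, Section 4] on decomposable form equations and resultant
inequalities are deduced there from Theorem 2. The proof below therefore
makes them independent of [RV] as well.

\section{Proof of Theorem 2}
We use standard facts about heights [BG, Chapter 1], among them Northcott's
theorem and Gelfond's inequality. The latter gives $h(f)\le h(F)+O(1)$ for a
factor $f$ of $F$, with a constant depending only on the degree of $F$ and
the number of variables. The only other result that we quote is the subspace
theorem of Schmidt and Schlickewei, for fixed and independent forms.

\bigskip
\noindent{\bf Theorem A} ([Sch 2], [Schl 2]; see [BG, Theorem 7.2.2]).
{\sl Let $\epsilon>0$. For each $v\in S$, let
$\Lambda_{v,1},\dots,\Lambda_{v,N}$ be linearly independent linear forms in
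$N$ variables over $\K$. Then
\[
\sum_{v\in S}\sum_{i=1}^N\log\frac{\|\z\|_v}{\|\Lambda_{v,i}(\z)\|_v}
\le (N+\epsilon)\log H(\z)+O(1)
\]
for all $\z\in\K^N$ outside a finite union of proper linear subspaces.}

\bigskip
For $N=1$ this is trivial, since the left side is constant and $H(\z)=1$.
The constant $2m$ will come from the following statement of linear algebra.

\bigskip
\noindent{\bf Lemma.}
{\sl Let $y_1,\dots,y_q$ lie in a vector space of dimension $r\ge1$. For
$I\subseteq\{1,\dots,q\}$ let $\rho(I)$ be the dimension of the span of
$\{y_j:j\in I\}$, and let $\mathcal I$ be the family of non-empty $I$ with
$\rho(I)<r$. Let $s_1,\dots,s_q\le1$. If the system
\begin{equation}
\sum_{I\ni j}w_I=s_j\quad(1\le j\le q),\qquad \sum_{I}w_I\,\rho(I)\le r
\end{equation}
has a solution in real numbers $w_I\ge0$ $(I\in\mathcal I)$, then it has one
with $\sum_I w_I\le2$.}

\bigskip
\noindent{\sl Proof.}
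The solutions form a compact set. Take one which maximizes
$\sum_I w_I|I|^2$; we may suppose that it is not zero. Among the sets of
positive mass $w_I$, choose $J$ with $\rho(J)$ least and, subject to this,
with $|J|$ least. Fix $j\in J$. We claim that
\begin{equation}
\rho(I)+\rho(J)\ge r\quad\text{whenever } w_I>0 \text{ and } j\notin I .
\end{equation}
Otherwise $I\cup J\in\mathcal I$. Subtract $\delta=\min(w_I,w_J)$ from the
masses of $I$ and $J$, and add it to those of $I\cup J$ and $I\cap J$,
ignoring the latter set if it is empty. Then (3.1) still holds, because
$\rho(I\cup J)+\rho(I\cap J)\le\rho(I)+\rho(J)$. The maximized sum grows by
$2\delta\,|I\setminus J|\,|J\setminus I|$. This is positive, since
$j\in J\setminus I$ and, by the choice of $J$, the set $I$ is not a proper
subset of $J$. This contradiction proves (3.2).

Put $a=\rho(J)$ and $b=\max(a,r-a)>0$. A set of positive mass has rank at
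least $a$, and at least $b$ if it omits $j$. Hence
\[
a+b\ \ge\ r\ \ge\ \sum_I w_I\rho(I)\ \ge\ b\sum_I w_I-(b-a)s_j
\ \ge\ b\sum_I w_I-(b-a),
\]
that is, $\sum_I w_I\le2$. \hfill Q.E.D.

\bigskip
\noindent{\sl Proof of Theorem 2.}
Suppose that $\x_n=(x_{0,n},\dots,x_{m,n})$ is such a sequence.

\medskip
\noindent{\sl Step 1. Normalization.}
Up to $S$-units, only finitely many non-zero $\x\in O_S^{m+1}$ have
$H_S(\x)\le B$, for any given $B$. Indeed, by Northcott's theorem they lie on
finitely many lines. On each line $\x$ is determined by one non-zero
coordinate, and this generates one of the finitely many ideals of $O_S$ of
index at most $B$. Hence $H_S(\x_n)\to\infty$. For $v\notin S$ we have
$\|F_n(\x_n)\|_v\le\|\x_n\|_v^q$, so the product formula and (2.2) give
\[
\bigl(H_S(\x_n)/H(\x_n)\bigr)^q\le N_S(F_n(\x_n))\le cH_S(\x_n)^\nu .
\]
As $\nu<q$, it follows that $h(\x_n)\to\infty$. Thus (2.3) applies.

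Nonproportionality will not be needed again. We may therefore replace $\K$ by
$\G$ and $S$ by the set of places above it, which only raises $N_S$, $H_S$
and $c$ to the power $[\G:\K]$. Put $t_n=\log H_S(\x_n)$. Then
$t_n\to\infty$ and $h(F_n)=o(t_n)$.

Write $F_n=a_nL_{1,n}\cdots L_{q,n}$, where the first non-zero coefficient of
each $L_{j,n}$ is $1$. By Gelfond's inequality, all coefficients of the
$L_{j,n}$ have height $o(t_n)$. Moreover $a_n$ is the lexicographically
leading coefficient of $F_n$, so $a_n\in O_S$ and $N_S(a_n)\ge1$. Therefore
\begin{equation}
0<\prod_{j=1}^q N_S(L_{j,n}(\x_n))\le c\,e^{\nu t_n}.
\end{equation}

\medskip
\noindent{\sl Step 2. A field of sequences.}
Fix a non-principal ultrafilter on the positive integers. From now on
``almost all $n$'', $\lim$ and $o(t_n)$ refer to it, so that every real
sequence has a limit in $[-\infty,\infty]$. The sequences $u=(u_n)$ in $\K$,
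identified when they agree for almost all $n$, form a field containing $\K$.
Those with $h(u_n)=o(t_n)$ form a subfield $R\supseteq\K$, by the usual
bounds for the height of a sum, a product and an inverse. For $u\in R$ we
have
\begin{equation}
\sum_{v}\log\max(1,\|u_n\|_v)=o(t_n),
\end{equation}
the sum being over all places. Put
\[
\xi_i=(x_{i,n}),\qquad y_j=(L_{j,n}(\x_n)),\qquad
V=R\xi_0+\dots+R\xi_m,\qquad r=\dim_R V .
\]
The $y_j$ are non-zero elements of $V$. Any $m+1$ of them span $V$ over $R$,
because the determinant of the corresponding forms is a non-zero element of
$R$. Define $\rho$ and $\mathcal I$ for these vectors as in the Lemma. Then
\begin{equation}
|I|\le m\quad\text{for all } I\in\mathcal I .
\end{equation}

For $v\in S$, $u\in V$ and $\tau\ge0$, define
\[
\lambda_v(u)=\lim\frac1{t_n}\log\frac{\|\x_n\|_v}{\|u_n\|_v},\qquad
V_v(\tau)=\{u\in V:\lambda_v(u)>\tau\},
\]
with $\lambda_v(0)=\infty$. By (3.4) and the triangle inequality,
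$\lambda_v$ of an $R$-linear combination is at least the minimum of
$\lambda_v$ on the vectors combined. Also $\min_i\lambda_v(\xi_i)=0$, since
some fixed coordinate attains $\|\x_n\|_v$ for almost all $n$. Hence
$\lambda_v\ge0$ on $V$, and $V_v(\tau)$ is a proper $R$-subspace of $V$. In
particular, the set
\[
I_v(\tau)=\{j:\lambda_v(y_j)>\tau\}
\]
is empty or belongs to $\mathcal I$.

\medskip
\noindent{\sl Step 3. The subspace theorem.}
We show that every $\K$-subspace $E\subseteq V$ of finite dimension $N\ge1$
satisfies
\begin{equation}
\sum_{v\in S}\int_0^\infty\dim_{\K}\bigl(E\cap V_v(\tau)\bigr)\,d\tau\le N .
\end{equation}
For each $v\in S$, choose a basis $u_{v,1},\dots,u_{v,N}$ of $E$ which
contains a basis of each of the nested spaces $E\cap V_v(\tau)$. The left
side of (3.6) is then $\sum_{v,i}\lambda_v(u_{v,i})$.

Fix one more basis $z_1,\dots,z_N$ of $E$. Write
$u_{v,i}=\Lambda_{v,i}(z_1,\dots,z_N)$ with linear forms $\Lambda_{v,i}$ over
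$\K$, and put $\z_n=(z_{1,n},\dots,z_{N,n})$. As the $z_k$ are independent
over $\K$, any given proper subspace of $\K^N$ is avoided by $\z_n$ for
almost all $n$. So for $\epsilon>0$ and almost all $n$, Theorem A gives
\[
-\sum_{v\in S}\sum_{i=1}^N\log\|\Lambda_{v,i}(\z_n)\|_v
\le N\sum_{v\notin S}\log\|\z_n\|_v+\epsilon\log H(\z_n)+O(1).
\]
The $z_k$ are $R$-linear combinations of the $\xi_i$, and $\|\x_n\|_v\le1$
for $v\notin S$. Hence (3.4) yields
\[
\sum_{v\notin S}\log\|\z_n\|_v\le o(t_n),\qquad
\sum_{v\in S}\log\|\z_n\|_v\le t_n+o(t_n),
\]
and the right side above is at most $\epsilon t_n+o(t_n)$. Add
$Nt_n=N\sum_{v\in S}\log\|\x_n\|_v$ to both sides, divide by $t_n$ and take
the limit. We get $\sum_{v,i}\lambda_v(u_{v,i})\le N+\epsilon$, which proves
(3.6).

The case $E=\K y_j$ reads
\begin{equation}
s_j:=\sum_{v\in S}\lambda_v(y_j)\le1\qquad(1\le j\le q).
\end{equation}

\medskip
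\noindent{\sl Step 4. Passing from $\K$ to $R$.}
Let $e_1,\dots,e_r$ be an $R$-basis of $V$, and write
$y_j=\sum_k b_{jk}e_k$. Let $P_d\subseteq R$ be the $\K$-span of the
monomials of degree at most $d$ in the $b_{jk}$, and put
$p_d=\dim_{\K}P_d$. Since $1\le p_d\le(d+1)^{qr}$, we have
$\inf_d p_{d+1}/p_d\le1$.

The space $E=P_{d+1}e_1+\dots+P_{d+1}e_r$ has dimension $rp_{d+1}$ over $\K$,
and $E\cap V_v(\tau)$ contains $P_dy_j$ for every $j\in I_v(\tau)$. Of these
$y_j$, some $\rho(I_v(\tau))$ are independent over $R$, so that
$\dim_{\K}(E\cap V_v(\tau))\ge p_d\,\rho(I_v(\tau))$. Insert this in (3.6),
divide by $p_d$ and take the infimum over $d$. The result is
\begin{equation}
\sum_{v\in S}\int_0^\infty\rho(I_v(\tau))\,d\tau\le r .
\end{equation}

\medskip
\noindent{\sl Step 5. Conclusion.}
For $I\in\mathcal I$, let $w_I$ be the sum over $v\in S$ of the lengths of
the intervals $\{\tau\ge0:I_v(\tau)=I\}$. By (3.7) and (3.8), these numbers
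solve (3.1), and all $s_j\le1$. By the Lemma, (3.1) has a solution $(w'_I)$
of total mass at most $2$. Now (3.3) gives
\begin{equation}
q-\nu\ \le\ \lim\frac1{t_n}\sum_{j=1}^q
\bigl(t_n-\log N_S(L_{j,n}(\x_n))\bigr)
\ =\ \sum_{j=1}^q s_j\ =\ \sum_{I}w'_I\,|I| .
\end{equation}
By (3.5) the last sum is at most $2m$. This contradicts $\nu<q-2m$.
\hfill Q.E.D.

\section{A generalization}
A better estimate for $|I|$ in the last line gives Nochka's constant. As an
illustration we recover [GyR, Theorem 7], which is derived there from [RWo].

\bigskip
\noindent{\bf Theorem 3} [GyR].
{\sl Let $l$ be an integer with $1\le l\le m+1$, and suppose that $q>2m-l+1$
and $\nu<q-2m+l-1$. If $F\in O_S[{\bf X}]$ is a product of $q$ linear forms
over $\bar{\Q}$ in general position, then finitely many subspaces of
$\K^{m+1}$ of dimension at most $l$ contain all solutions $\x\in O_S^{m+1}$
of (2.1).}

\bigskip
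\noindent{\sl Proof.}
Suppose not. List the subspaces of $\K^{m+1}$ of dimension at most $l$ as
$U_1,U_2,\dots$, and choose pairwise nonproportional solutions
$\x_n\notin U_1\cup\dots\cup U_n$. Up to (3.9), Section 3 uses only the
inequalities $q\ge m+1$ and $\nu<q$, and these hold here. We apply it with
$F_n=F$ and a field $\G$ over which $F$ splits. The linear factors can be
taken independent of $n$, so the field $\G$ of constant sequences can serve
as $R$.

Any $I\in\mathcal I$ extends to a set of $m+1$ indices, and this set has rank
$r$. Hence $|I|\le\rho(I)+m+1-r$. Since $r\le m+1$, (3.9) and (3.1) give
\[
q-\nu\le r+2(m+1-r)=2m+2-r ,
\]
and so $r\le l$. Thus for almost all $n$ the point $\x_n$ lies in a fixed
subspace of $\G^{m+1}$ of dimension at most $l$. This subspace meets
$\K^{m+1}$ in one of the $U_k$, contrary to the choice of the $\x_n$.
\hfill Q.E.D.

\section{References}
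\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3mm}

[BG] E. Bombieri and W. Gubler, {\sl Heights in Diophantine Geometry},
Cambridge University Press, 2006.

[EG] J. Edmonds and R. Giles, {\sl A min-max relation for submodular
functions on graphs}, Ann. Discrete Math., 1(1977), 185--204.

[GyR] K. Gy\H ory and M. Ru, {\sl Integer solutions of a sequence of
decomposable form inequalities}, Acta Arith., 86(1998), 227--237;
arXiv:math/9808142.

[N] E.I. Nochka, {\sl On the theory of meromorphic curves}, Dokl. Akad. Nauk
SSSR, 269(1983), 547--552.

[Q] S.D. Quang, {\sl Finiteness criteria for the solutions of a sequence of
decomposable form inequalities}, arXiv:2501.08607.

[RR] A. Robinson and P. Roquette, {\sl On the finiteness theorem of Siegel
and Mahler concerning diophantine equations}, J. Number Theory, 7(1975),
121--176.

[RV] M. Ru and P. Vojta, {\sl Schmidt's subspace theorem with moving
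targets}, Invent. Math., 127(1997), 51--65.

[RWa] M. Ru and Z. Wang, {\sl A birational approach to the Second Main
Theorem}, arXiv:2612.29240.

[RWo] M. Ru and P.M. Wong, {\sl Integral points of ${\bf P}^n-\{2n+1$
hyperplanes in general position$\}$}, Invent. Math., 106(1991), 195--216.

[Schl 1] H.P. Schlickewei, {\sl Inequalities for decomposable forms},
Ast\'erisque, 41--42(1977), 267--271.

[Schl 2] H.P. Schlickewei, {\sl The $\mathfrak p$-adic
Thue--Siegel--Roth--Schmidt theorem}, Arch. Math., 29(1977), 267--270.

[Sch 1] W.M. Schmidt, {\sl Inequalities for resultants and for decomposable
forms}, in: Diophantine Approximation and its Applications, Academic Press,
New York, 1973, 235--253.

[Sch 2] W.M. Schmidt, {\sl Diophantine Approximation}, Lecture Notes in
Math. 785, Springer, 1980.

[St] N. Steinmetz, {\sl Eine Verallgemeinerung des zweiten Nevanlinnaschen
Hauptsatzes}, J. Reine Angew. Math., 368(1986), 134--141.

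[V] P. Vojta, {\sl On the Nochka--Chen--Ru--Wong proof of Cartan's
conjecture}, J. Number Theory, 125(2007), 229--234; arXiv:math/0511459.

\endgroup
\end{document}
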